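\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\sq}{\operatorname{Sq}}
\newcommand{\wbar}{\overline w}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Dual Stiefel-Whitney classes of orientable manifolds]
{Dual Stiefel-Whitney classes of orientable manifolds: a short constructive proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Papastavridis and of Davis and Wilson
on the strongest nonimmersion of an orientable $n$-manifold that
Stiefel-Whitney classes can detect. The proof uses no bordism theory,
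Eilenberg-MacLane spaces, or spectral sequences, and it constructs an extremal
manifold in every dimension. Explicit examples had been missing when $n$ is a
multiple of $4$ and not a power of $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Write $\alpha(n)$ for the sum of the binary digits of $n\ge1$. Massey
(\cite{Mas}) showed that the dual Stiefel-Whitney classes of an $n$-manifold
vanish above degree $n-\alpha(n)$, and Cohen (\cite{Coh}) proved the matching
immersion theorem. In response to a question of Hopkins, Davis and Wilson
(\cite{DW}) gave the sharp form of Massey's bound for orientable manifolds.
Their theorem reformulates one of Papastavridis (\cite{P}), which built on
\cite{MP} and \cite{BP}. Our purpose is to prove it by elementary means. We do
not treat the results of \cite{DW} on Spin manifolds.

Cohomology has mod 2 coefficients. Manifolds are smooth, compact, and
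connected, and are closed unless a boundary is mentioned. The total dual
Stiefel-Whitney class of $M$ is $\wbar(M)=w(M)^{-1}$. If $\dim M=n$ and
$\wbar_i(M)\ne0$ for some $i\ge n-k$, then $M$ has no immersion in
$\R^{2n-k-1}$, and this nonimmersion is said to be \emph{detected by
Stiefel-Whitney classes}. The theorem to be proved is \cite[Theorem 1.1]{DW}.

\begin{thm}\label{main}
Put $k_n=\alpha(n)+\eps_n$, where $\eps_n$ is $0$ for $n\equiv1\pmod4$ and $1$
for all other $n$. Stiefel-Whitney classes detect a nonimmersion of some
orientable $n$-manifold in $\R^{2n-k-1}$ if and only if $k\ge k_n$.
\end{thm}

Equivalently, $n-k_n$ is the largest $i$ for which some orientable
$n$-manifold has $\wbar_i\ne0$. The harder half is existence. In \cite{DW},
oriented bordism (\cite{CF}) turns it into a question about the integral
homology of $K(\Z/2,k)$. That question is answered using the polynomial
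generators of $H^*(K(\Z/2,k))$ in the Milnor basis and, when $4$ divides $n$,
Browder's theorems on the Bockstein spectral sequence (\cite{Br}). For
$n\not\equiv0\pmod4$, Davis (\cite{D1}) later found real Bott manifolds that
attain the bound, by a combinatorial calculation of several pages. The problem
of finding examples when $n$ is a multiple of 4 and not a power of 2 is left
open in \cite{D1} and \cite{D2}.

By the Cartan formula, the total square $\sq$ is multiplicative, and hence so
is its inverse $c=\sq^{-1}$. Let $c_n(x)$ be the component of $c(x)$ in degree
$n$. In the usual notation, $c_n(x)=\chi\sq^{n-k}x$ when $x$ has degree $k$.
Like the earlier authors, we start from the following consequence of Wu's
formulas (\cite[\S3]{MP}). Its proof is recalled at the end of the section.

\begin{prop}\label{wu}
Let $M$ be an $n$-manifold.
\begin{itemize}
\item[a.] $\wbar_{n-k}(M)\ne0$ if and only if $c_n(x)\ne0$ for some
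$x\in H^k(M)$.
\item[b.] If $M$ is orientable, then $\sq^1:H^{n-1}(M)\to H^n(M)$ is zero.
\end{itemize}
\end{prop}

The algebra that we need consists of three identities. They play the role of
the Milnor basis calculations in \cite[\S2]{DW}, and in Section \ref{algsec}
we read all three from one formula. Here $\nu(d)$ is the exponent of 2 in $d$.

\begin{thm}\label{alg}
Let $x$ be a cohomology class of degree $k$, and let $n,d\ge1$.
\begin{itemize}
\item[a.] If $k<\alpha(n)$, then $c_n(x)=0$.
\item[b.] If $k=\alpha(n)$ and $n\equiv2,3\pmod4$, then
$c_n(x)=\sq^1c_{n-1}(x)$.
\item[c.] If $k\le\alpha(d)+\nu(d)$, then $c_{2d}(x)=c_d(x)^2$.
\end{itemize}
\end{thm}

These give the ``only if'' half of Theorem \ref{main}, which goes back to
\cite{Mas} and \cite{MP}.

\begin{cor}\label{upper}
If $M$ is an orientable $n$-manifold and $k<k_n$, then $\wbar_{n-k}(M)=0$.
\end{cor}

What is new here is the proof of the ``if'' half. In Section \ref{Isec} we
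show that for $n\equiv1\pmod4$ the bound is attained by a hypersurface in a
product of real projective spaces, and this also settles $n\equiv2,3\pmod4$.
We reach the multiples of 4 by repeatedly doubling the dimension. Given a
$d$-manifold $L$, remove an open tubular neighborhood of the diagonal from
$L\times L$, divide by the interchange of factors, and glue two copies of the
result along the boundary. Call this $2d$-manifold $D(L)$. The next theorem is
proved in Section \ref{IIsec}.

\begin{thm}\label{double}
Let $L$ be an orientable manifold of even dimension $d$, let $x\in H^k(L)$
with $0<k<d$, and let $\theta$ be an element of degree $d-k$ in the Steenrod
algebra with $\theta x\ne0$. Then $D(L)$ is orientable, and
$(\theta z)^2\ne0$ for some $z\in H^k(D(L))$.
\end{thm}

Both constructions have classical sources. Passing to a hypersurface dual to
$w_1$ is a standard device in cobordism (\cite{Wall}), and with two factors
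our hypersurfaces are among Milnor's (\cite{Mil}). The manifold $D(L)$ is a
smooth substitute for the symmetric square of $L$. It was suggested by
Cartan's divided powers in the homology of Eilenberg-MacLane spaces
(\cite{Car}) and by the Hilbert scheme of two points, which plays the same
role for complex manifolds (see \cite{T}). Dual Stiefel-Whitney classes of the
space of unordered pairs in $RP^n$ were studied in \cite{D0}. We use no
results from these five works.

\begin{proof}[Proof of Proposition \ref{wu}]
The total Wu class $v$ satisfies $\sq v=w$ and
$\la vy,[M]\ra=\la\sq y,[M]\ra$ for all $y\in H^*(M)$ (\cite[\S11]{MS}). For
$y=v^{-1}c(x)$ we have $vy=c(x)$ and $\sq y=\wbar x$. Hence
$c_n(x)=\wbar_{n-k}x$ for $x\in H^k(M)$, and (a) follows by Poincar\'e
duality. Part (b) holds because $v_1=w_1=0$.
\end{proof}

\section{Proof of Theorem \ref{alg}}\label{algsec}

We use one textbook fact (\cite{Se}, \cite[\S1.6]{Sch}). Let
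$t_1,\ldots,t_k$ be the one-dimensional generators of the polynomial ring
$H^*((RP^\infty)^k)$.

\begin{prop}\label{test}
An element of the Steenrod algebra that annihilates $t_1\cdots t_k$
annihilates every cohomology class of degree $k$.
\end{prop}

\noindent
This expresses that the admissible monomials of excess greater than $k$ vanish
on all classes of degree $k$, while the others take linearly independent
values on $t_1\cdots t_k$.

\begin{proof}[Proof of Theorem \ref{alg}]
Since $c_d(x)^2=\sq^dc_d(x)$, each part says that an element of the Steenrod
algebra annihilates $x$. So we may take $x=t_1\cdots t_k$. For $t$ of degree 1
we have $\sq(t+t^2+t^4+\cdots)=t$, that is, $c(t)=t+t^2+t^4+\cdots$. Therefore
\begin{equation}\label{formula}
c_n(t_1\cdots t_k)=
\sum_{\substack{m_1+\cdots+m_k=n\\ m_i\in\{1,2,4,8,\ldots\}}}
t_1^{m_1}\cdots t_k^{m_k}.
\end{equation}
By merging equal summands, one sees that an expression of $n$ as a sum of
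powers of 2 has at least $\alpha(n)$ terms, and that only the binary expansion
has exactly $\alpha(n)$.

(a) The sum (\ref{formula}) is empty.

(b) Applied to a monomial whose exponents are powers of 2, $\sq^1$ gives the
sum of all ways of changing one exponent from 1 to 2. So $\sq^1c_{n-1}(x)$ is
the sum of the monomials in (\ref{formula}), each counted as many times as it
has exponents equal to 2. As $k=\alpha(n)$, the exponents are the terms of the
binary expansion of $n$, and exactly one of them is 2.

(c) No monomial of $c_{2d}(x)$ has an exponent 1, since the other $k-1$
exponents would add up to $2d-1$, whereas
$\alpha(2d-1)=\alpha(d)+\nu(d)\ge k$. So the monomials of $c_{2d}(x)$ are
exactly the squares of those of $c_d(x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{upper}]
We must show that $c_n(x)=0$ for $x\in H^k(M)$. By Theorem \ref{alg}(a), the
only case to consider is $k=\alpha(n)$ with $n\not\equiv1\pmod4$. Write
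$n=2^jd$ with $j\ge0$ and $d\equiv2,3\pmod4$, and let $y=c_{d-1}(x)$. Using
part (c) $j$ times, then part (b), and then $\sq^1\sq^1=0$, we obtain
$$c_n(x)=c_d(x)^{2^j}=(\sq^1y)^{2^j}=\sq^1\bigl(y\,(\sq^1y)^{2^j-1}\bigr).$$
This is zero by Proposition \ref{wu}(b).
\end{proof}

\section{Construction of manifolds, I}\label{Isec}

It remains to find, for each $n$, an orientable $n$-manifold with
$\wbar_{n-k_n}\ne0$. Here we do so when 4 does not divide $n$.

Let $n\equiv1\pmod4$ and $k=k_n=\alpha(n)$. Write the binary expansion as
$n=1+n_2+\cdots+n_k$ with $4\le n_2<\cdots<n_k$, and let
$$N=RP^2\times RP^{n_2}\times\cdots\times RP^{n_k}.$$
This is an $(n+1)$-manifold with $w_1(N)=t_1+\cdots+t_k$. The exponents of a
monomial in (\ref{formula}) are a permutation of $1,n_2,\ldots,n_k$. For the
monomial to be nonzero in $H^*(N)$, the exponent $n_k$ must be on $t_k$, then
$n_{k-1}$ must be on $t_{k-1}$, and so on. Hence $x=t_1\cdots t_k\in H^k(N)$
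satisfies
$$c_n(x)=t_1t_2^{n_2}\cdots t_k^{n_k}
\qquad\text{and}\qquad
w_1(N)\,c_n(x)=t_1^2t_2^{n_2}\cdots t_k^{n_k}\ne0.$$

Let $V\subset N$ be the zero set of a transverse section of the line bundle
$\det TN$. Its normal bundle is the restriction of $\det TN$, so $w_1(V)=0$.
Since $V$ is dual to $w_1(N)$,
$$\la c_n(x|_V),[V]\ra=\la w_1(N)\,c_n(x),[N]\ra=1.$$
By Proposition \ref{wu}(a), some component $M$ of $V$ is an orientable
$n$-manifold with $\wbar_{n-k_n}\ne0$.

The number $n-k_n$ has the same value, $4m-\alpha(m)$, for $n=4m+1$, $4m+2$,
and $4m+3$. So $M\times S^1$ and $M\times S^1\times S^1$ serve in the next two
dimensions. This last step is as in \cite{D1}, where $c_n$ is also evaluated
on a product of one-dimensional classes.

\section{Construction of manifolds, II}\label{IIsec}

We first finish the proof of Theorem \ref{main}, using Theorem \ref{double}
and induction on $n$. For $n=4$ take $CP^2$, which has $\wbar_2\ne0$. The
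remaining case is $n=2d$ with $d$ even and $d\ge4$. Put $k=\alpha(d)+1$, so
that $k=k_d=k_n$ and $0<k\le d/2+1<d$. By induction and Proposition
\ref{wu}(a), there are an orientable $d$-manifold $L$ and a class
$x\in H^k(L)$ with $c_d(x)\ne0$. Theorem \ref{double} gives a class
$z\in H^k(D(L))$ with $c_d(z)^2\ne0$. Since $\nu(d)\ge1$, Theorem \ref{alg}(c)
says that $c_n(z)=c_d(z)^2$. Thus the orientable $n$-manifold $D(L)$ has
$\wbar_{n-k_n}\ne0$.

To prove Theorem \ref{double}, we use the mod 2 transfer
$\pi_!:H^*(E)\to H^*(C)$ of a double cover $\pi:E\to C$ with deck
transformation $\tau$. It has the following standard properties
(see \cite[Chapter 4]{A}). It commutes with Steenrod operations and with
restriction to subspaces of $C$, and it satisfies $\pi_!\pi^*=0$ and
$\pi^*\pi_!=1+\tau^*$. When $C$ is a manifold with boundary, the projection
formula gives
\begin{equation}\label{proj}
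\la u\cdot\pi_!y,[C]\ra=\la\pi^*u\cdot y,[E]\ra
\qquad\text{for } u\in H^*(C,\partial C),\ y\in H^*(E).
\end{equation}
Here and below, fundamental classes are taken relative to the boundary.

\begin{proof}[Proof of Theorem \ref{double}]
Give $L$ a Riemannian metric, choose $\delta>0$ smaller than its injectivity
radius, and set
$$E=\{(a,b)\in L\times L:\operatorname{dist}(a,b)\ge\delta\},\qquad
\tau(a,b)=(b,a),\qquad C=E/\tau.$$
Then $D(L)=C\cup_{\partial C}C$. The free involution $\tau$ preserves
orientation because $d$ is even, so $C$ and $D(L)$ are orientable. Let
$p,q:E\to L$ be the two projections. The map $p$ is a fiber bundle. Fix a
fiber $F$, and identify it by $q$ with the complement of an open ball in $L$.
As $d\ge2$, $F$ is connected, and hence so is $D(L)$.

We first define the class. On $\partial E$, moving $a$ along the shortest
geodesic toward $b$ is a homotopy from $p$ to the midpoint map, which factors
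through $\partial C$. So $p^*x|_{\partial E}$ lies in the image of $\pi^*$.
Since $\pi_!\pi^*=0$, the class $\pi_!p^*x$ vanishes on $\partial C$. Choose
$$X\in H^k(C,\partial C)\quad\text{with image}\quad\pi_!p^*x\in H^k(C).$$

Next we identify the restriction $x'\in H^k(F,\partial F)$ of $\pi^*X$.
Collapsing the closed ball to a point identifies $H^i(F,\partial F)$ with
$H^i(L)$ for $i>0$, and we claim that $x'$ becomes $x$. Its image in $H^k(F)$
is
$$(\pi^*\pi_!p^*x)|_F=(p^*x+q^*x)|_F=x|_F,$$
because $p$ is constant on $F$ and $k>0$. The restriction $H^k(L)\to H^k(F)$
is injective, because $H^k(L,F)\cong\widetilde H^k(S^d)=0$. This proves the
claim.

Now we compute $(\theta X)^2$. In a product of two relative classes, one
factor may be replaced by its image in absolute cohomology, and the image of
$\theta X$ is $\pi_!p^*\theta x$. Also $\theta x$, the nonzero element of
$H^d(L)$, is dual to a point, so $p^*\theta x$ is dual to the fiber $F$. With
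(\ref{proj}), these remarks give
\begin{align*}
\la(\theta X)^2,[C]\ra
&=\la\theta X\cdot\pi_!p^*\theta x,[C]\ra
 =\la\theta\pi^*X\cdot p^*\theta x,[E]\ra\\
&=\la\theta x',[F]\ra=\la\theta x,[L]\ra=1.
\end{align*}
The map $D(L)\to C/\partial C$ that collapses the second copy of $C$ sends
$[D(L)]$ to $[C]$. So the pullback $z$ of $X$ has $(\theta z)^2\ne0$.
\end{proof}

\begin{rmk}
The first dimension left open in \cite{D1} is 12. Let
$V\subset RP^2\times RP^4$ be the hypersurface $a_0b_0+a_1b_1+a_2b_2=0$. Then
$D(V\times S^1)$ is an orientable 12-manifold with $\wbar_9\ne0$, so it does
not immerse in $\R^{20}$.

Theorem \ref{alg}(c) also explains why the search in \cite[\S3]{D1} found no
real Bott example. If $4$ divides $n$ and $x$ has degree $k_n$, then $c_n(x)$
is a square. If $H^*(M)$ is generated in degree 1, every square of positive
degree is a sum of terms $(tu)^2=\sq^1(tu^2)$ with $t\in H^1(M)$. So an
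orientable $n$-manifold of this kind has $\wbar_{n-k_n}=0$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{A} J.~F.~Adams, \emph{Infinite loop spaces}, Ann. of Math. Studies
90, Princeton Univ. Press, 1978.

\bibitem{Br} W.~Browder, \emph{Torsion in $H$-spaces}, Ann. of Math.
\textbf{74} (1961), 24--51.

\bibitem{BP} E.~H.~Brown and F.~P.~Peterson, \emph{Relations among
characteristic classes, I}, Topology \textbf{3} (1964), suppl.~1, 39--52.

\bibitem{Car} H.~Cartan, \emph{Alg\`ebres d'Eilenberg-MacLane et homotopie},
S\'eminaire Henri Cartan \textbf{7} (1954/55).

\bibitem{Coh} R.~L.~Cohen, \emph{The immersion conjecture for differentiable
manifolds}, Ann. of Math. \textbf{122} (1985), 237--328.

\bibitem{CF} P.~E.~Conner and E.~E.~Floyd, \emph{Differentiable periodic
maps}, Springer, 1964.

\bibitem{D0} D.~M.~Davis, \emph{On the unordered configuration space
$C(RP^n,2)$}, arXiv:1905.10339.

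\bibitem{D1} D.~M.~Davis, \emph{Orientable manifolds with nonzero dual
Stiefel-Whitney classes of largest possible grading}, arXiv:2507.23482.

\bibitem{D2} D.~M.~Davis, \emph{Spin manifolds with nonzero dual
Stiefel-Whitney classes of large grading}, arXiv:2608.11527.

\bibitem{DW} D.~M.~Davis and W.~S.~Wilson, \emph{Stiefel-Whitney classes and
immersions of orientable and Spin manifolds}, arXiv:2011.00974.

\bibitem{Mas} W.~S.~Massey, \emph{On the Stiefel-Whitney classes of a
manifold}, Amer. J. Math. \textbf{82} (1960), 92--102.

\bibitem{MP} W.~S.~Massey and F.~P.~Peterson, \emph{On the dual
Stiefel-Whitney classes of a manifold}, Bol. Soc. Mat. Mexicana (2)
\textbf{8} (1963), 1--13.

\bibitem{Mil} J.~Milnor, \emph{On the Stiefel-Whitney numbers of complex
manifolds and of spin manifolds}, Topology \textbf{3} (1965), 223--230.

\bibitem{MS} J.~Milnor and J.~Stasheff, \emph{Characteristic classes}, Ann. of
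Math. Studies 76, Princeton Univ. Press, 1974.

\bibitem{P} S.~Papastavridis, \emph{On the vanishing of the dual
Stiefel-Whitney classes of orientable manifolds}, Proc. Amer. Math. Soc.
\textbf{76} (1979), 310--314.

\bibitem{Sch} L.~Schwartz, \emph{Unstable modules over the Steenrod algebra
and Sullivan's fixed point set conjecture}, Univ. of Chicago Press, 1994.

\bibitem{Se} J.-P.~Serre, \emph{Cohomologie modulo $2$ des complexes
d'Eilenberg-MacLane}, Comment. Math. Helv. \textbf{27} (1953), 198--232.

\bibitem{T} B.~Totaro, \emph{The integral cohomology of the Hilbert scheme of
two points}, Forum Math. Sigma \textbf{4} (2016), e8.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Determination of the cobordism ring}, Ann.
of Math. \textbf{72} (1960), 292--311.

\end{thebibliography}

\end{document}
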